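# Tight Bounds for Robust Distributed Counting and Frequency Tracking

Claude

*Autonomous unpublished manuscript*

## Abstract

A coordinator must track, within relative error $\varepsilon$, the number of items arriving at $k$ sites. With probability $1-\delta$ it must be correct at all times, against an adaptive adversary. We determine the communication complexity of this problem up to an absolute constant, for all $k$, all stream lengths $N$, all $\varepsilon\le1/2$ and all $\delta\le1/3$. For $k\le\varepsilon^{-2}$ and $N\ge(k/\varepsilon)^2$ it is

$$
\Theta\left(\frac{\sqrt k\,\log N}{\varepsilon}\cdot\sqrt{\min\Big\{k,\ \log\frac{\log N}{\varepsilon\sqrt k\,\delta}\Big\}}\right).\tag{1}
$$

The upper bound counts bits, holds in every execution, and allows a white-box adversary. The lower bound counts messages of arbitrary length and holds on oblivious streams. We also track the frequencies of all items at all times, against a white-box adversary, within the same bound measured in words. This number of words does not depend on the size of the universe.

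## 1. Introduction

### 1.1 Model

Each of $k$ sites has a two-way channel to a coordinator. Items arrive one at a time. Messages are delivered in the order sent, and all communication caused by an arrival ends before the next arrival. As in [HYZ, XZH], protocols are *event-driven*: a party acts only when it receives an item or a message, and there is no global clock. A word holds an item name or an integer up to $N$.

*Time $t$* is the moment after the $t$-th arrival has been processed.

- In **counting**, the coordinator's output $a_t$ is correct if $|a_t-t|\le\varepsilon t$.
- In **frequency tracking**, its estimates are correct if $|\hat f_x(t)-f_x(t)|\le\varepsilon t$ for every item $x$. Here $f_x(t)$ is the number of arrivals of $x$ so far.

The **pointwise** guarantee requires correctness with probability $1-\delta$ at each fixed time. The **all-times** guarantee requires that, with probability $1-\delta$, every output is correct.

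An *oblivious* adversary fixes the stream in advance. A *black-box* adversary chooses each arrival after seeing the previous outputs. A *white-box* adversary also sees all states, messages and coins tossed so far.

### 1.2 Previous results

The bounds in this list assume large $N$ and, unless stated otherwise, $k\le\varepsilon^{-2}$.

- Deterministic counting and frequency tracking cost $\Theta(k\varepsilon^{-1}\log N)$ words [KCR, YZ].

- Huang, Yi and Zhang [HYZ] showed that oblivious pointwise counting with constant $\delta$ takes $\Theta(\sqrt k\,\varepsilon^{-1}\log N)$ messages. They obtained the same upper bound for the frequency of any one item at any one time.

- Xiong, Zhu and Huang [XZH] gave the first robust randomized protocol. Their main theorem gives the all-times guarantee against a black-box adversary using
$$O\left(\frac{\sqrt k\log N}{\varepsilon}\sqrt{(1+\log^{1.5}k)\log\frac{\sqrt k\log N}{\varepsilon\delta}}\right)\text{ words.}$$

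- The best previous robust protocol is due to Cohen, Shechner and Stemmer [CSS]. It alternates Bernoulli sampling with synchronizations that transmit counter values, and it is white-box robust. For the pointwise guarantee with constant $\delta$, it uses an optimal $O(\sqrt k\,\varepsilon^{-1}\log N)$ messages in expectation. They also give an all-times guarantee. Its cost is higher because of a union bound over rounds, and is not matched by the lower bound of [HYZ].

- Lin et al. [LSWXZ] gave robust protocols using $\tilde O(k+\sqrt k/\varepsilon)$ bits for counting and $\tilde O(k/\varepsilon^2)$ bits for the harder problem of $\ell_2$ heavy hitters.

- For large $k$, Jayaram et al. [JSTW] proved a lower bound of $\Omega(k\log N/\log k)$ messages. Their sampler gives oblivious pointwise counting, for constant $\delta$, with $O(k\log N/\log(1+k\varepsilon^2))$ messages. This is sometimes quoted as $O((k/\log k+\varepsilon^{-2})\log N)$. The two forms differ when $k$ is slightly larger than $\varepsilon^{-2}$, and there Theorem 2 shows that the first is the right one.

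### 1.3 New results

Fix $0<\varepsilon\le1/2$, $0<\delta\le1/3$ and $N\ge k\ge1$. For $1\le L\le k$ and $B>0$, define

$$
K(L)=\min\{k,L/\varepsilon^2\},\qquad M(L)=\frac{\sqrt{K(L)L}}{\varepsilon},\qquad R(B)=\frac{\ln(1+N/B)}{\ln(1+k/B)}.
$$

Write $R_L=R(M(L))$, and set

$$
L_{\rm pt}=\min\{k,\ln(1/\delta)\},\qquad L_{\rm all}=\min\{k,\ln(R_1/\delta)\}.
$$

In Theorems 1 and 2, $L=L_{\rm pt}$ for the pointwise guarantee and $L=L_{\rm all}$ for the all-times guarantee. All implied constants are absolute.

**Theorem 1 (counting).** For each guarantee there is a white-box robust counting protocol that sends $O(kR_L)$ **bits** during the first $N$ arrivals, in every execution. The protocol does not know $N$, and its guarantee holds on infinite streams.

**Theorem 2 (lower bound).** Any counting protocol that meets the guarantee on oblivious streams of length at most $N$ sends $\Omega(kR_L)$ **messages** in expectation on some such stream. This holds even with shared randomness, unbounded messages and known $N$.

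**Theorem 3 (frequencies).** There is a white-box robust frequency tracking protocol with the all-times guarantee that sends $O(kR_{L_{\rm all}})$ words during the first $N$ arrivals, in every execution. It does not know $N$.

Counting is the one-item case of frequency tracking, so Theorem 3 is also optimal. If $N<k$, both problems take $\Theta(N)$ messages: forward every item for the upper bound, and apply Theorem 2 to $N$ of the sites for the lower bound.

If $N\ge(k/\varepsilon)^2$, then $1\le M(L)\le\sqrt N$, and so

$$
kR_L=\Theta\left(\frac{k\log N}{\log(1+\varepsilon\sqrt{k/L})}\right).
$$

For $k\le\varepsilon^{-2}$ and $L=L_{\rm all}$, this is (1).

To our knowledge, the following are new.

1. **The problem of [XZH] is settled for all parameters.** Adaptivity costs only a constant factor. Correctness at all times costs an unbounded factor, even on oblivious streams. In particular, the pointwise bound of [HYZ, CSS] cannot be achieved at all times.

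2. **The optimal bound is achieved in bits.** In the range of (1), a union bound over the rounds of [CSS], or the deterministic protocol when $L=k$, gives this many *messages in expectation*. We do not claim that message count as new. Theorem 1 achieves it in bits, in the worst case, for all $N$ simultaneously.

3. **Robust frequency tracking takes no more words than counting.** In the range of (1), this improves the deterministic bound by a factor $\Theta(\sqrt{k/L_{\rm all}})$. It also improves the all-items, all-times bound obtained by amplifying the oblivious protocol of [HYZ].

For example, let $k=\varepsilon^{-2}$, $N=k^3$ and $\delta=1/3$. The bound of [XZH] is $O(k\log^{2.25}k)$ words. The true complexity is $\Theta(k\log k\sqrt{\log\log k})$ bits.

**Sources of ideas.** The sample-and-synchronize design comes from [CSS], as does the idea that a fixed time involves only $O(1)$ rounds. Our rounds are driven by standard deterministic threshold counting [CMY]. We synchronize by stochastic rounding with the remainder carried forward, a device known in quantization as error feedback. The hard input refines the random-subset input of [HYZ]. The main additional ingredients are a maximal inequality that avoids a union bound over items (Lemma 4), and a lower bound on the failure probability of each cheap phase (Section 5).

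## 2. Preliminaries

**Lemma 1.** We have $R(B)\ge1$, and $R(B)\le R(cB)\le cR(B)$ for $c\ge1$. Consequently, $R_L\le R_{L'}\le(L'/L)R_L$ for $1\le L\le L'\le k$.

*Proof.* The first claim follows from $N\ge k$. The function $(1+x)\ln(1+x)$ is convex, with value $0$ and slope $1$ at $0$. Hence $\phi(x)=x/((1+x)\ln(1+x))$ is decreasing, with values in $(0,1]$. Thus

$$\frac{d\ln R}{d\ln B}=\phi(k/B)-\phi(N/B)\in[0,1].$$

The last claim follows from $M(L)\le M(L')\le(L'/L)M(L)$. ∎

### 2.1 The schedule

The protocols run in rounds $r=0,1,\dots$. Put $L_r=L_{\rm pt}$ for the pointwise guarantee, and

$$L_r=\min\{k,\ln((r+1)/\delta)\}$$

for the all-times guarantee. Let $C=2^{10}$ and $B_r=CM(L_r)$. Define

$$
n_0=0,\qquad \Delta_r=1+\lfloor n_r/B_r\rfloor,\qquad n_{r+1}=n_r+k\Delta_r.\tag{2}
$$

These numbers depend only on $k,\varepsilon,\delta$, so they never need to be transmitted.

**Lemma 2.**

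(a) The sequence $\Delta_r$ is nondecreasing.

(b) If $\Delta_r\ge2$, then $\Delta_r\le2n_r/B_r$ and $M(L_r)\le rk$.

(c) If $n_J\le N$, then $J=O(R_L)$, with $L$ as in Theorem 1.

*Proof.* (a) We show by induction that $n_r/B_r$ is nondecreasing. The first step is trivial. For $r\ge1$, the induction hypothesis gives $n_r\le rk\Delta_r$, so $n_{r+1}/n_r\ge1+1/r$. Since $L_r\ge1$,

$$B_{r+1}/B_r\le L_{r+1}/L_r\le1+1/(r+1).$$

(b) Here $n_r\ge B_r$, so $\Delta_r\le2n_r/B_r\le2rk\Delta_r/B_r$. Therefore $B_r\le2rk$.

(c) Put $y_r=1+n_r/B_J$. For $r<J$ we have $\Delta_r\ge y_r/2$, and hence

$$y_{r+1}\ge y_r\big(1+k/(2B_J)\big)\ge y_r(1+k/B_J)^{1/2}.$$

Thus $J\le2R(B_J)\le2CR_{L_J}$. This proves the pointwise case.

In the all-times case, Lemma 1 gives $J+1\le3CL_JR_1$. Therefore

$$L_J\le\ln(3C)+\ln L_J+\ln(R_1/\delta).$$

Since $\ln L_J\le L_J/2$ and $L_J\le k$, we get $L_J=O(L_{\rm all})$. By Lemma 1, $R_{L_J}=O(R_{L_{\rm all}})$. ∎

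### 2.2 The rounds

In round $r$, each site sends a *tick* after every $\Delta_r$ of its own arrivals in that round. The tick follows any other communication caused by the arrival. On the $k$-th tick of the round, the coordinator tells all sites that the round is over. This costs $O(k)$ bits per round.

Let $\tau_r$ be the number of arrivals before round $r$. In every execution,

$$
k\Delta_r\le\tau_{r+1}-\tau_r<2k\Delta_r,\qquad\text{so}\qquad\tau_r\ge n_r.\tag{3}
$$

By Lemma 2(c), only $O(R_L)$ rounds begin during the first $N$ arrivals. It therefore suffices to spend $O(k)$ bits, or words, per round.

The *times of round $r$* are those with $\tau_r\le t<\tau_{r+1}$. In the analysis we extend finite streams arbitrarily to infinite ones.

### 2.3 Three estimates

Fix a round $r$ with $\Delta=\Delta_r\ge2$. Write $K=K(L_r)$, $M=M(L_r)$ and

$$\theta=\frac14\sqrt{\frac{L_r}{K}}=\frac{L_r}{4\varepsilon M}\le\frac14.$$

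First, Lemma 2(b) gives

$$
\frac{\Delta}{\theta}\le\frac{2n_r}{CM}\cdot\frac{4\varepsilon M}{L_r}=\frac{\varepsilon n_r}{128L_r}.\tag{4}
$$

Second,

$$
\theta\min\{t,2k\Delta\}\le\varepsilon t/4\qquad\text{for all }t\ge n_r.\tag{5}
$$

Indeed, if $K=L_r/\varepsilon^2$, then $\theta=\varepsilon/4$. If $K=k$, then $2k\Delta\theta=(L_r/8)(\Delta/\theta)$, and (4) applies.

Third, if $1\le d\le\Delta$ and $\xi\sim\mathrm{Bernoulli}(1/d)$, then

$$
\ln\mathbb E\exp\Big(\pm\frac\theta\Delta(d\xi-1)\Big)\le\frac{\theta^2}{\Delta}.\tag{6}
$$

To see this, put $\lambda=\pm\theta d/\Delta$. The left side is at most $(e^\lambda-1-\lambda)/d\le\lambda^2/d\le\theta^2/\Delta$.

## 3. Counting: proof of Theorem 1

### The protocol

The coordinator keeps an integer $A$, and site $i$ keeps a remainder $\rho_i$. All start at $0$. Round $r$ runs as follows.

1. On an arrival, site $i$ increments $\rho_i$. Using a fresh coin, it sends a *sample* signal with probability $1/\Delta_r$.

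2. The coordinator outputs $A+\Delta_rS$, where $S$ is the number of samples received in this round. If $S$ reaches $2k$, it tells the sites to send no more samples in this round.

3. When the round ends, each site independently rounds $\rho_i/\Delta_r$ up or down to an integer $z_i$, so that $\mathbb Ez_i=\rho_i/\Delta_r$. It sends $z_i$ in signed unary and subtracts $\Delta_rz_i$ from $\rho_i$. The coordinator adds $\Delta_r\sum_i z_i$ to $A$.

The quantity $A+\sum_i\rho_i$ always equals the true count. After step 3, $|\rho_i|<\Delta_r$.

### Communication

By (3) and Lemma 2(a), just before step 3 we have $\sum_i|\rho_i|\le3k\Delta_r$. Hence $\sum_i|z_i|\le4k$. There are at most $2k$ samples in a round. Including a constant-size type tag on each message, a round costs $O(k)$ bits in every execution.

### Accuracy

**Lemma 3.** If $\Delta_r=1$ or $L_r=k$, all outputs of round $r$ are correct. Otherwise, condition on any history up to just before the rounding that ends round $r-1$. Then some output of round $r$ is incorrect with probability at most $2e^{-64L_r}$.

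*Proof.* If $\Delta_r=1$, all sampling and rounding so far have been exact. Assume $\Delta=\Delta_r\ge2$.

Let $Z=A-\tau_r=-\sum_i\rho_i$, evaluated at the start of the round. The error at time $t=\tau_r+j$ is $Z+\Delta S-j$, which has absolute value at most $3k\Delta$. If $L_r=k$, then $B_r=Ck/\varepsilon$, and Lemma 2(b) gives $3k\Delta\le6\varepsilon n_r/C\le\varepsilon t$.

Now let $L_r<k$. No arrival occurs during the rounding. Under the conditioning, $Z$ is therefore a sum of $k$ independent mean-zero variables, each in an interval of length $\Delta_{r-1}\le\Delta$. Hoeffding's lemma gives

$$\mathbb Ee^{\pm\theta Z/\Delta}\le\exp\big(\theta^2k\Delta_{r-1}/\Delta\big).$$

Imagine that the sites keep tossing their coins after being told to stop sending samples. Let $\xi_s$ be the coin of the $s$-th arrival of the round, and put

$$W_j=Z+\sum_{s\le j}(\Delta\xi_s-1).$$

Whichever site the adversary chooses, $\xi_s$ is $\mathrm{Bernoulli}(1/\Delta)$ given the past. By (6), for each sign the process

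$$\exp\Big(\pm\frac\theta\Delta W_j-\frac{\theta^2}{\Delta}(k\Delta_{r-1}+j)\Big),$$

stopped at the end of the round, is a nonnegative supermartingale with initial mean at most $1$. By Ville's inequality, it ever reaches $e^{64L_r}$ with probability at most $e^{-64L_r}$.

Outside these two events, at every time $t=\tau_r+j$ of the round,

$$|W_j|\le\theta k\Delta_{r-1}+\theta j+64L_r\Delta/\theta\le\varepsilon t.$$

The last step uses (4) and (5), since both $k\Delta_{r-1}$ and $j$ are at most $\min\{t,2k\Delta\}$.

If $S<2k$, the error equals $W_j$. If $S=2k$, it equals $Z+2k\Delta-j$, which lies between $W_0$ and $W_j$. In both cases the output is correct. ∎

For the all-times guarantee, every round with $L_r<k$ has $e^{-L_r}=\delta/(r+1)$. The total failure probability is at most $2\sum_{r\ge0}(\delta/(r+1))^{64}\le\delta$.

For the pointwise guarantee, fix $t$, and let $\sigma$ be the first $r$ with $\tau_r+2k\Delta_r>t$. By (3), the round containing $t$ has index at least $\sigma$. Its index is at most $\sigma+1$, because

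$$\tau_{\sigma+2}\ge\tau_\sigma+2k\Delta_\sigma>t.$$

The event $\{\sigma=r\}$ is determined before the rounding that ends round $r-1$. So Lemma 3 applies to rounds $\sigma$ and $\sigma+1$, and the failure probability is at most $4\delta^{64}\le\delta$. This proves Theorem 1. ∎

## 4. Frequencies: proof of Theorem 3

An adaptive adversary can try many items and continue with those whose estimates have started to drift. A union bound over items would cost an additional logarithmic factor. The next lemma instead charges the adversary for the total amount of randomness it has used.

### A maximal inequality for many martingales

**Lemma 4.** Let $D_1,\dots,D_T$ be bounded martingale differences for a filtration $(\mathcal F_s)$, and let each $j_s$ be an $\mathcal F_{s-1}$-measurable label. Put $\psi_s=\ln\mathbb E[e^{D_s}\mid\mathcal F_{s-1}]$, and suppose that $\sum_s\psi_s\le\Psi$ always. For each label $j$, define

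$$X_j(t)=\sum_{s\le t:\ j_s=j}(D_s-\psi_s).$$

Then, for every $u>0$,

$$\Pr[\exists j,\ \exists t\le T:\ X_j(t)\ge u]\le\frac{\Psi}{e^u-1-u}.$$

*Proof.* Let $g(x)=e^x-1-x\ge0$ and $\Phi_t=\sum_jg(X_j(t))$. Unused labels contribute $0$.

Step $s$ changes only $X_{j_s}$. In conditional expectation, it leaves $e^{X_{j_s}}$ unchanged and decreases $X_{j_s}$ by $\psi_s$. Thus

$$\mathbb E[\Phi_s-\Phi_{s-1}\mid\mathcal F_{s-1}]=\psi_s,$$

which is nonnegative by Jensen's inequality. So $\Phi$ is a nonnegative submartingale with $\mathbb E\Phi_T\le\Psi$. If $X_j(t)\ge u$, then $\Phi_t\ge g(u)$. Doob's maximal inequality completes the proof. ∎

### The protocol

Use the all-times schedule, and run two estimators side by side.

**Deterministic estimator.** Each site keeps an unreported count for every item. When an arrival in round $r$ brings this count to $\Delta_r$, the site reports the item and the count, and resets the count. The estimate of $f_x$ is the sum of the reports for $x$.

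**Randomized estimator.** Each arrival in round $r$ is forwarded with probability $1/\Delta_r$, using a fresh coin. On receiving $x$, the coordinator adds $\Delta_r$ to its estimate of $f_x$, which starts at $0$. After every $k$ forwarded copies of $x$, counted across rounds, it *refreshes* $x$: it asks all sites for their exact counts of $x$ and replaces the estimate by their sum. If $10k$ arrivals are forwarded in one round, this estimator is switched off permanently.

In round $r$, the coordinator uses the deterministic estimator if $\Delta_r=1$ or $L_r=k$. Otherwise it uses the randomized one.

### Communication

Give each arrival in round $r$ a credit of $1/\Delta_r$. A round issues at most $2k$ credits. Since $\Delta_r$ is nondecreasing, the arrivals covered by any deterministic report carry at least one credit in total.

The randomized estimator forwards at most $10k$ arrivals per round. Each refresh costs $O(k)$ words and is charged to the $k$ forwarded copies that caused it. Hence the first $J$ rounds cost $O(kJ)$ words in every execution.

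### Accuracy

In round $r$, the deterministic estimator has error at most $k(\Delta_r-1)\le kn_r/B_r$. The error is $0$ if $\Delta_r=1$, and at most $\varepsilon t$ if $L_r=k$.

Once $L_r=k$, the randomized estimator is never used again. In an earlier round, the probability that it is switched off is at most

$$\Pr[\mathrm{Bin}(2k\Delta_r,1/\Delta_r)\ge10k]\le e^{2k(e-1)-10k}\le e^{-6L_r}.\tag{7}$$

After accounting for these events, we may analyze the protocol without the switch.

Fix $r$ with $\Delta=\Delta_r\ge2$ and $L_r<k$, and use the notation of Section 2.3. For the $s$-th arrival of the whole stream, define:

- $d_s=\Delta_{r'}$, where $r'$ is the round in which it arrives;
- $\xi_s$, the indicator that it is forwarded;
- $j_s$, the pair consisting of its item and the number of earlier refreshes of that item.

Let $\mathcal F_{s-1}$ contain everything before $\xi_s$ is tossed, including the choice of arrival $s$.

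Fix a sign and an integer $i\ge0$. Apply Lemma 4 with

$$
T=2^{i+1}n_r,\qquad D_s=\pm\frac\theta\Delta(d_s\xi_s-1)\mathbf 1[d_s\le\Delta],\qquad u=\frac{\theta\varepsilon T}{4\Delta}.
$$

By (6), $\psi_s\le\theta^2/\Delta$, so we may take $\Psi=\theta^2T/\Delta$. By (4), $u\ge64\cdot2^iL_r$. Also,

$$\Psi/u=4\theta/\varepsilon=M/K\le r.$$

For the last inequality, $M/K$ is either $1$ or $M/k$, and we have $r\ge1$ and $M\le rk$ by Lemma 2(b).

The event in Lemma 4 therefore has probability at most $ru/(e^u-1-u)\le re^{-u/2}$. Summing over both signs and all $i$, and using $r\le e^{L_r}$, gives at most

$$4re^{-32L_r}\le4e^{-31L_r}.\tag{8}$$

Suppose none of these events occurs. Take an item $x$ and a time $t$ of round $r$. Choose $i$ so that $T/2\le t<T$. Let $m$ be the number of arrivals of $x$ since its last refresh, or since the start if there has been none. Let $\hat m$ be the sum of $d_s\xi_s$ over these arrivals.

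These arrivals share one label, and all have $d_s\le\Delta$. Hence the error $w=|\hat m-m|$ satisfies

$$w\le\theta m+u\Delta/\theta\le\theta m+\varepsilon t/2.$$

Fewer than $k$ of them were forwarded, so $\hat m\le k\Delta$. Thus $m\le\min\{t,2k\Delta\}+w$. By (5) and $\theta\le1/4$,

$$w\le\varepsilon t/4+w/4+\varepsilon t/2,$$

which gives $w\le\varepsilon t$.

Summing (7) and (8) over the rounds with $L_r<k$ bounds the failure probability by $5\sum_{r\ge0}(\delta/(r+1))^6\le\delta$. This proves Theorem 3. ∎

**Corollary (ranks).** Over the universe $\{0,\dots,2^h-1\}$, all ranks can be tracked within $\varepsilon t$ at all times, against a white-box adversary, with $\tilde O((k+\sqrt k/\varepsilon)\log N)$ words. Here $\tilde O$ hides factors polynomial in $h$ and $\log(\log N/(\varepsilon\delta))$.

*Proof.* A rank is a sum of frequencies of dyadic intervals, at most one from each of $h$ levels. Apply Theorem 3 to each level with parameters $\varepsilon/h$ and $\delta/h$. For the cost, use $kR(B)\le(k+B)\ln(1+N/B)$. ∎

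## 5. The lower bound: proof of Theorem 2

We construct an input with $\Omega(R_L)$ phases. If half the sites take no part in the communication of a phase, the coordinator misses a binomial fluctuation. This causes an error with probability $\Omega(e^{-L})$, whatever happened earlier. The protocol can afford this in only a small fraction of the phases.

Let $L$ be as in the theorem, $K=K(L)$ and $M=M(L)$. Note that $1\le L\le K\le\min\{k,M\}$. Set

$$
\eta=2^{-14},\qquad q=\eta K/k,\qquad B=\eta M,\qquad c_0=\tfrac14e^{-16/\eta},\qquad\gamma=c_0e^{-L}.
$$

Then $kq\le B$ and $\varepsilon B=\eta\sqrt{KL}\le\eta k$.

### 5.1 Anti-concentration

**Lemma 5.** Let $k/2\le\ell\le k$, $X\sim\mathrm{Bin}(\ell,q)$ and $0\le b\le5B$. For every real $a$,

$$\Pr\big[|a-(b+X)|>\varepsilon(b+X)\big]\ge\gamma.$$

*Proof.* Put $\nu=\ell q$, so that $\eta K/2\le\nu\le\min\{B,\eta k\}$. Let $m$ be an integer median of $X$. Markov's inequality gives $m\le2\nu$. Every median of a binomial with mean $\nu$ lies between $\lfloor\nu\rfloor$ and $\lceil\nu\rceil$ [KB], so also $m\le\nu+1$.

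Call $x$ *good* if $|a-(b+x)|\le\varepsilon(b+x)$, and let $s=1+\lfloor28\varepsilon B\rfloor$. For $0\le x\le m$, the values $x$ and $x+s$ cannot both be good. Otherwise

$$s\le\varepsilon\big(2(b+x)+s\big)\le14\varepsilon B+s/2,$$

contradicting $s>28\varepsilon B$.

Write $p(y)=\Pr[X=y]$. For $0\le y\le m+s-1$ we have both $y\le30\eta k\le\ell/2$ and $y\le\nu+s$. Therefore

$$
\frac{p(y)}{p(y+1)}=\frac{y+1}{\nu}\cdot\frac{\ell-\nu}{\ell-y}\le\Big(1+\frac{2s}{\nu}\Big)\Big(1+\frac{2s}{\ell}\Big)\le e^{4s/\nu}.
$$

Moreover,

$$\frac{4s^2}{\nu}\le\frac{8}{\eta K}\big(2+1568\,\eta^2KL\big)\le\frac{16}{\eta}+L.$$

It follows that $p(x+s)\ge4\gamma\,p(x)$ for $0\le x\le m$. Each value belongs to at most two pairs $\{x,x+s\}$, so

$$2\Pr[X\text{ is not good}]\ge\sum_{x=0}^m\min\{p(x),p(x+s)\}\ge4\gamma\Pr[X\le m]\ge2\gamma.\qquad∎$$

### 5.2 The hard input

Use recurrence (2) with $B_r=B$ for all $r$, and let $J=\lfloor R(B)\rfloor$. Since $\Delta_r\le1+n_r/B$, we have $1+n_J/B\le(1+k/B)^J$. Thus $n_J\le N$. By Lemma 1,

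$$J\ge R(B)/2\ge\eta R_L/2\ge\eta R_1/2.\tag{9}$$

The input has phases $r=0,\dots,J-1$. In phase $r$, draw fresh independent bits $\beta_1,\dots,\beta_k\sim\mathrm{Bernoulli}(q)$.

1. Visit the sites in order, giving $\Delta_r$ arrivals to each site with $\beta_i=1$. The end of this pass is *checkpoint $r$*.
2. Give $\Delta_r$ arrivals to each remaining site.

Phase $r$ starts with exactly $n_r$ items. The stream and the checkpoint times do not depend on the protocol.

### 5.3 What the coordinator cannot see

Fix all random tapes of the protocol and the input before phase $r$. Call a site *quiet* if, from its current state, $\Delta_r$ arrivals with no incoming message would make it send nothing. Let $U=U(\beta)$ be the set of quiet sites that receive no message in the first pass.

**Lemma 6.**

(a) Phase $r$ uses at least $k-|U|$ messages.

(b) Condition further on $U$ and $(\beta_i)_{i\notin U}$. Then the output at checkpoint $r$ is determined, and the bits $(\beta_i)_{i\in U}$ are independent $\mathrm{Bernoulli}(q)$.

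*Proof.* (a) A quiet site outside $U$ receives a message. A site that is not quiet gets $\Delta_r$ arrivals during the phase, so it sends or receives a message. Each message involves exactly one site.

(b) Let $\beta'$ agree with $\beta$ outside $U(\beta)$. We show, by induction over the visits of the first pass, that the two executions produce the same sequence of messages.

A site in $U(\beta)$ is quiet and has received no message so far in the phase. Its visit therefore produces no message in either execution.

A site outside $U(\beta)$ gets the same arrivals in both executions. Under $\beta$, the resulting communication involves only the coordinator and sites outside $U(\beta)$. These parties are in the same states under $\beta'$, so the communication is the same.

Hence $U(\beta')=U(\beta)$, and the outputs at the checkpoint agree. The conditioning event is therefore exactly a subcube whose free coordinates are $U$. Conditioning a product distribution on a subcube leaves the distribution of its free coordinates unchanged. ∎

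Write $U_r$ for this set, and let $Y_r=\sum_{i\notin U_r}\beta_i$. Define

$$G_r=\{|U_r|\ge k/2\text{ and }Y_r\le4B\},$$

and let $F_r$ be the event that the output at checkpoint $r$ is incorrect.

The true count at the checkpoint is $\Delta_r(b+X)$, where $b=n_r/\Delta_r+Y_r$ and $X=\sum_{i\in U_r}\beta_i$. Since $n_r/\Delta_r<B$, we have $b\le5B$ on $G_r$. Lemmas 5 and 6 now give

$$\Pr[H\cap F_r]\ge\gamma\Pr[H\cap G_r]\tag{10}$$

for every event $H$ determined by the tapes and the earlier phases.

### 5.4 Completing the proof

First reduce the failure probability. Under either guarantee, the median of an odd number $v\ge3$ of independent copies fails with probability at most

$$(4\delta(1-\delta))^{v/2}\le4\delta(8/9)^{v/2-1}.$$

At a constant-factor cost in messages, we may therefore assume failure probability at most $\delta'=c\delta$, where $c=c_0\eta/16$. We keep $L$ as defined from the original $\delta$.

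We claim that

$$\sum_{r<J}\Pr[G_r]\le J/4.\tag{11}$$

*Pointwise guarantee.* Here $\gamma\ge c_0\delta$. By (10), $\Pr[G_r]\le\delta'/\gamma\le1/4$ for every $r$.

*All-times guarantee.* Here $\gamma\ge c_0\delta/R_1$. Let $H_r$ be the event that the outputs at all checkpoints before $r$ are correct. The events $H_r\cap F_r$ are disjoint, and $\Pr[H_r]\ge1-\delta'$. By (10),

$$\delta'\ge\sum_{r<J}\Pr[H_r\cap F_r]\ge\gamma\sum_{r<J}\big(\Pr[G_r]-\delta'\big).$$

Together with (9), this gives

$$\sum_{r<J}\Pr[G_r]\le cR_1/c_0+\delta'J\le J/8+J/8.$$

This proves (11).

By Markov's inequality, $\Pr[Y_r>4B]\le kq/(4B)\le1/4$. Combining this with (11),

$$\sum_{r<J}\Pr[|U_r|<k/2]\ge J/2.$$

By Lemma 6(a) and (9), the expected number of messages is at least $kJ/4\ge\eta kR_L/8$. Some fixed stream in the support costs at least this much in expectation. This proves Theorem 2. ∎
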